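\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
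\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}
\title{Extending non-commutative torsors over models of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth projective curve over a $p$-adic field. We ask which finite torsors over $C$, under arbitrary groups, extend after a finite base change to logarithmic torsors under finite flat group schemes over a regular model. No hypothesis is made on $p$, on the ramification of the field, or on the reduction of $C$.

We prove that a Galois-stable $p$-adic Lie tower extends, once $C$ is replaced by one of its layers, if and only if the Hodge--Tate weights of its Lie algebra lie in $\{0,1\}$. For a single torsor, the problem reduces to the purely wild case. We show that a purely wild torsor extends if and only if it is a quotient of a certain nilpotent $p$-adic Lie group attached to $C$, and we determine this group up to a finite subgroup.

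Over a number field, we deduce that a torsor which extends at all places, and has no everywhere tame quotient, is nilpotent of class at most two up to a subgroup of bounded order. We end with a hyperelliptic curve for which the local group has dimension $13$ and class three.
\end{abstract}

\tableofcontents

\section*{Introduction}

In what follows, $K$ is a finite extension of $\Q_p$ with ring of integers $R$ and residue field $k$, and $C$ is a smooth projective geometrically connected $K$-curve of genus $g\geq 1$ with a rational point $Q$. The absolute Galois group $\Gal_K$ acts on $\Pi=\pi_1(C_{\bar K},Q)$. A finite quotient $G$ of $\Pi$ amounts to a pointed connected $G$-torsor $Y\to C_{\bar K}$.

We say that $G$, or $Y$, \emph{extends} if, over the ring of integers of some finite extension of $K$, there exist a regular model of $C$, a finite flat group scheme $\cG$, and a $\cG$-log torsor over the model with geometric generic fiber $Y$. The log structure is that of the special fiber, and torsors are taken in the Kummer log flat topology. An fppf extension over any proper flat model gives such a log torsor by pull-back. The problem is to find the quotients of $\Pi$ that extend.

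For groups of order prime to $p$ and smooth models, the answer goes back to Grothendieck \cite[X]{SGA1}. Commutative groups were studied by Tossici \cite{Tos} and Antei \cite{Ant1}. Mehidi \cite{Meh1} brought log torsors into the problem and related the extension of commutative torsors to the N\'eron model of the Jacobian. She has since treated linearly reductive group schemes \cite{Meh2}.

Much less is known for general groups, where Cartier duality is not available. Antei and Emsalem \cite{AE} extend every torsor, but they allow quasi-finite group schemes and N\'eron blow-ups, which are not proper. The fundamental group scheme of a model \cite{Gas,HdS} classifies the torsors that extend over it. To our knowledge it has not been computed in the non-commutative wild case, and this is the case we address.

Our first result concerns towers. We give $\Q_p(1)$ the Hodge--Tate weight $1$.\medskip

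\noindent\textbf{Theorem \ref{tower}.} \textsl{Let $\Gamma$ be a Galois-stable pro-$p$ quotient of $\Pi$ which is a $p$-adic Lie group. If all finite quotients of $\Gamma$ extend, then the Hodge--Tate weights of $\Lie\Gamma$ lie in $\{0,1\}$. The converse holds if $\Gamma$ is uniform, or nilpotent and torsion-free.}\medskip

Every compact $p$-adic Lie group has a characteristic open uniform subgroup. The theorem therefore decides the question for every Galois-stable $p$-adic Lie tower, up to replacing $C$ by one of its layers.

We next turn to a single torsor. Any $Y\to C_{\bar K}$ factors canonically as $Y\to C'\to C_{\bar K}$, where the second map is tame along the special fiber and the first is \emph{purely wild}, meaning that it has no non-trivial tame quotient. The torsor extends if and only if $Y\to C'$ does (Proposition \ref{reduction}), so only purely wild torsors need to be considered. Let $\Theta_n$ be the largest Galois-stable torsion-free pro-$p$ quotient of $\Pi$ of nilpotency class at most $n$ whose Lie algebra has weights in $\{0,1\}$. It is given by linear algebra (\S\ref{single}). Let $c$ be the integer defined in \eqref{defc} from the valuations of the $p$-torsion points of the Jacobian.\medskip

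\noindent\textbf{Theorem \ref{finite}.} \textsl{For each $n\geq1$ there is a quotient $E_n$ of $\Pi$, extension of $\Theta_n$ by a finite $p$-group, whose finite quotients are exactly the $p$-group quotients of class at most $n$ that extend. A purely wild finite quotient of $\Pi$ extends if and only if it is a quotient of $E_c$.}\medskip

Thus all purely wild torsors that extend are governed by one nilpotent group of finite dimension. We do not determine the finite kernel of $E_c\to\Theta_c$ in general. It is trivial for ordinary curves and for Mumford curves.

The theorem has both a negative and a positive side. Every curve of genus at least $2$ carries torsors under $p$-groups of class two that extend over no model. On the other hand, all layers of $\Theta_n$ extend. When $C$ has good reduction, the Galois-stable layers extend to fppf torsors over the smooth model, with no base change. This last statement holds in every dimension (Corollary \ref{good}).

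Over a number field, the conditions at the different places combine into a much stronger one. Write $\gamma_nG$ for the lower central series of $G$, with $\gamma_1G=G$.\medskip

\noindent\textbf{Theorem \ref{global}.} \textsl{Let $C$ be defined over a number field. There is an integer $b$ such that every finite quotient $G$ of $\Pi$ which extends at all finite places, and has no non-trivial everywhere tame quotient, is nilpotent and satisfies $|\gamma_3G|\leq b$. For all but finitely many $p$, every $p$-group quotient which extends at all places above $p$ has class at most two.}\medskip

The necessary conditions come from commutators. In a finite flat model they define integral multilinear forms on the torsion of the formal group of the Jacobian, and such forms vanish modulo $p$ once they have too many arguments. For the sufficient condition, we put non-commutative group laws on truncated $p$-divisible groups by means of the Campbell--Hausdorff formula. We then show, starting from an argument of Tate \cite{Tat}, that towers of torsors under these groups extend over residue discs. Groups of this kind occur in characteristic $p$ in the work of Chai and Oort on Tate-linear formal varieties and in that of D'Addezio and van Hoften \cite{DvH}. Multilinear maps of $p$-divisible groups were studied by Hedayatzadeh \cite{Hed}.

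There are five sections. Section \ref{s1} reduces the problem to purely wild torsors over the smooth locus of a semistable model. Section \ref{s2} establishes the obstruction, and Section \ref{s3} constructs the models. The three theorems are proved in Section \ref{s4}, and Section \ref{s5} works out an example.

We write $\bar R$ for the ring of integers of $\bar K$, $v$ for the valuation with $v(p)=1$, and $e$ for the ramification index of $K/\Q_p$. We put $\gr_nG=\gamma_nG/\gamma_{n+1}G$. To \emph{enlarge} $K$ is to replace it by a finite extension.

\section{Extension of torsors: first reductions}\label{s1}

\subsection{Torsors over regular schemes}

\begin{lem}\label{basic}
Let $S$ be a regular flat $R$-scheme and $\cG$ a finite flat $R$-group scheme.
\begin{enumerate}
\item An isomorphism between the generic fibers of two $\cG$-torsors over $S$ extends uniquely to $S$.
\item A $\cG$-torsor defined outside a closed subset of codimension at least $2$ extends to $S$.
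\item Let $H\subset\cG_K$ be a subgroup, with schematic closure $\cH$. A reduction to $H$ of the generic fiber of a $\cG$-torsor extends to a reduction to $\cH$. If $H$ is normal, then $\cG/\cH$ is a finite flat model of $\cG_K/H$.
\item Let $S$ be smooth of finite type over $R$. A $\cG_K$-torsor over $S_K$ extends to a $\cG$-torsor over $S$ as soon as it extends over $\widehat\cO_{S,z}$ for one closed point $z$ in each connected component of $S_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is the purity theorem of Moret-Bailly \cite[Lemme 2]{MB}. In (1) and (3), an isomorphism or a reduction is a section of a finite $S$-scheme, and it extends because $S$ is normal. The last assertion of (3) is standard.

For (4), put $A=\cO_{S,z}$. The map $A\to\widehat A$ is regular, so $\widehat A\otimes_A\widehat A$ is flat over $R$ with reduced special fiber. Such a ring is integrally closed in its generic fiber. The descent datum on the generic fiber therefore extends, and the torsor over $\widehat A$ descends to $A$. Hence the given torsor extends near every generic point of $S_k$, and we apply (2).
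\end{proof}

\subsection{Logarithmic torsors and fppf torsors}

By a semistable model we mean a proper flat model with nodal geometric special fiber. It need not be regular. Such models exist after enlarging $K$, and they are preserved by base change.

\begin{lem}\label{log}
Let $\cC$ be a semistable model of $C$, with smooth locus $\cU$. Let $\cG$ be a finite flat $R$-group scheme and $Y\to C$ a $\cG_K$-torsor. The following are equivalent:
\begin{enumerate}
\item after enlarging $K$, $Y$ extends to a $\cG$-log torsor over some regular model;
\item after enlarging $K$, $Y$ extends to an fppf $\cG$-torsor over $\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). After enlarging $K$, some semistable model $\cC'$ dominates both $\cC$ and the regular model \cite{Liu}. On its smooth locus $\cU'$, the log structure is generated by a uniformizer $\pi$. Any Kummer log flat cover of $\cU'$ is refined by an fppf cover of $\cU'\otimes_RR[\pi^{1/n}]$ for some $n$ \cite[Corollary 2.16]{Niz}. Over this scheme the log torsor is thus an fppf torsor. The map $\cU'\to\cC$ is an isomorphism over $C$ and near the generic points of $\cC_k$, so Lemma \ref{basic}(2) gives (2).

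Assume (2), and enlarge $K$ so that the nodes are rational and split. We use the charts of twisted curves, as in \cite{Abr}. Near a node, $\cC$ is \'etale locally $xy=\pi^m$. Let $V$ be the cover $x=a^m$, $y=b^m$, $ab=\pi$. It is regular, and it is a $\mu_m$-torsor in the Kummer log flat topology. By purity, the pull-back of our torsor extends across the point $a=b=0$. Its $\mu_m$-equivariant structure extends too, since $\mu_m\times V$ is Cohen--Macaulay and the missing locus has codimension $2$. By descent we obtain a log torsor near each node. We glue these to the torsor over $\cU$ and pull back to a desingularization of $\cC$.
\end{proof}

From now on we work with condition (2). The lemma shows that it does not depend on $\cC$.

\subsection{Tame torsors and purely wild torsors}

We call a finite quotient of $\Pi$ \emph{tame} if it extends under a constant group scheme. By Lemma \ref{basic}(3), the class of quotients that extend is closed under passing to quotients and under composita. It is also stable under $\Gal_K$. The same holds for the class of tame quotients.

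\begin{defi}
The \emph{wild subgroup} $I(G)$ of a finite quotient $G$ of $\Pi$ is the smallest normal subgroup such that $G/I(G)$ is tame. We say that $G$ is \emph{purely wild} if $I(G)=G$.
\end{defi}

A surjection $G\to G'$ of quotients of $\Pi$ maps $I(G)$ onto $I(G')$.

We recall the shape of a tame cover at a node. By purity on the chart $V$ above, the connected finite \'etale covers of the punctured strict henselization of $xy=\pi^m$ are the covers $ab=\pi^{m/d}$, with $d\mid m$ and $p\nmid d$. So if $C'\to C$ extends to a finite \'etale cover $\cU'\to\cU$, then the normalization $\cC'$ of $\cC$ in $C'$ is semistable with smooth locus $\cU'$. If moreover the cover is Galois under a $p$-group, then $\cC'\to\cC$ is \'etale.

\begin{prop}\label{reduction}
Let $G$ be a finite quotient of $\Pi$, with torsor $Y$.
\begin{enumerate}
\item If $G$ extends, then $I(G)$ is a $p$-group.
\item Let $N\subset G$ be a normal subgroup with $G/N$ tame, and put $C'=Y/N$. The $N$-torsor $Y\to C'$ has wild subgroup $I(G)$, and it extends if and only if $G$ extends.
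\end{enumerate}
In particular, $Y\to Y/I(G)$ is purely wild.
\end{prop}

\begin{proof}
We enlarge $K$ as needed. If $\cY\to\cU$ is a $\cG$-torsor extending $Y$, its quotient by the identity component $\cG^0$ is \'etale over $\cU$. Hence $I(G)\subset\cG^0(\bar K)$, which is a $p$-group.

For (2), put $H=G/N$ and let $\cU'\to\cU$ be the \'etale $H$-torsor extending $C'$. The wild subgroup of $Y\to C'$ is normal in $G$, since $H$ acts on $\cU'$. It equals $I(G)$, since a cover of $\cU'$ is \'etale over $\cU'$ exactly when it is \'etale over $\cU$.

Suppose that $Y$ extends to a $\cG$-torsor $\cY$. The generic fiber of $\cY\times_\cU\cU'$ reduces to the $N$-torsor $Y\to C'$, so this torsor extends by Lemma \ref{basic}(3). Conversely, suppose that $Y\to C'$ extends to an $\cN$-torsor $\cY'\to\cU'$. The fiber product over $\cU'$ of the $h^*\cY'$, for $h\in H$, is a torsor over $\cU$ under $\cN^H\rtimes H$. Its generic fiber maps to $Y$, so $G$ is a quotient of its geometric monodromy group. Again Lemma \ref{basic}(3) applies.
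\end{proof}

\section{The obstruction coming from commutators}\label{s2}

In this section, $C$ has a semistable model $\cC$ over $R$, with smooth locus $\cU$. Let $J$ be the Jacobian, $\cJ$ its N\'eron model, and $\widehat J=\operatorname{Spf}B$ the formal group of $\cJ$. This formal group has finite height, and its formation commutes with enlarging $K$. We put
\[
T=T_pJ,\qquad T^0=T_p\widehat J\subset T,
\]
and we identify $T$ with the maximal abelian pro-$p$ quotient of $\Pi$.

\subsection{Commutative torsors and the formal group}

\begin{lem}\label{abelian}
Let $\phi:T\to G$ be a finite quotient killed by $p^m$.
\begin{enumerate}
\item If $\phi(T^0)=0$, then $G$ is tame.
\item If the torsor extends under a model $\cG$ of $G$, then $\phi|_{T^0}$ is induced by a morphism $\widehat J[p^m]\to\cG$ over $\bar R$.
\end{enumerate}
\end{lem}

\begin{proof}
We enlarge $K$ as needed. Let $Z\to J$ be the pointed $G$-torsor obtained by pushing out $[p^m]:J\to J$ along $\phi$. Over $B[1/p]$, it is the push-out of $[p^m]:\widehat J\to\widehat J$ along $\phi|_{T^0}$. For $y\in\cU(R)$, let $j_y:\cU\to\cJ$ extend the Abel--Jacobi map based at $y$. Then $j_y^*Z$ is geometrically isomorphic to the given torsor $Y$.

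In case (1), $Z$ is trivial over $B[1/p]$. Hence $Y$ is trivial on the generic fiber of the completion of $\cU$ at the reduction of $y$. We choose one $y$ for each component of $\cU_k$ and apply Lemma \ref{basic}(4).

For (2), recall that $\cJ^0=\Pic^0_{\cC/R}$ \cite[\S9.7, Corollary 2]{BLR}. By duality, $j_y^*$ identifies the invariant differentials of $\cJ$ with $H^0(\cC,\omega_{\cC/R})$. As $\cC_k$ is reduced, a section of $\omega_{\cC_k}$ that vanishes on $\cU_k$ is zero. We can therefore choose $y_1,\dots,y_g\in\cU(R)$ whose reductions impose independent conditions on $H^0(\cC_k,\omega_{\cC_k})$. Then
\[
\sigma=\sum_i j_{y_i}\circ\mathrm{pr}_i:\ \cU^g\longrightarrow\cJ
\]
is \'etale along $(y_1,\dots,y_g)$ and identifies the completed local ring there with $B$. The torsor $\sigma^*Z$ is the contracted product of the $\mathrm{pr}_i^*Y$, so it extends under $\cG$. Hence $Z$ extends to a pointed $\cG$-torsor $\mathcal Z$ over $B$.

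The tautological section of $[p^m]^*\mathcal Z$ over $B[1/p]$ extends to $B$ by normality. This gives a map $\Spec B\to\mathcal Z$ lifting $[p^m]$. Its fiber over the zero section is the required morphism.
\end{proof}

\subsection{Integral multilinear forms}

Let $\cB$ be a commutative finite flat $R$-group scheme. We call a multilinear form $\cB(\bar K)^r\to\bar K^\times$ \emph{integral} if it comes from a morphism $\cB^r\to\Gm$ over $\bar R$. If an integral form factors through the quotient of $\cB$ by a finite flat subgroup, it is integral on that quotient, by faithful flatness.

Suppose that $\cB$ is connected, with augmentation ideal $\mathfrak a$, and put
\[
\delta(\cB)=\min\{v(f(x)) : f\in\mathfrak a,\ x\in\cB(\bar R)\}.
\]
Each point is defined over an extension of degree at most $|\cB|$, so $\delta(\cB)\geq1/(e|\cB|)$.

\begin{lem}\label{vanish}
If $\cB$ is connected and $r\,\delta(\cB)>1/(p-1)$, every integral $r$-linear form $\beta$ on $\cB$ is trivial.
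\end{lem}

\begin{proof}
The function $\beta-1$ vanishes when one of its arguments is zero, so it lies in $\mathfrak a^{\otimes r}\otimes\bar R$. The values of $\beta$ are therefore roots of unity $\zeta$ with $v(\zeta-1)>1/(p-1)$. This forces $\zeta=1$.
\end{proof}

We define
\begin{equation}\label{defc}
c=c(C)=\left\lfloor\frac{1}{(p-1)\,\delta(\widehat J[p])}\right\rfloor .
\end{equation}
This integer is at most $ep^{2g}$. It does not change when $K$ is enlarged, so it is defined for every curve.

For a $p$-group quotient $G$ of $\Pi$, the iterated commutator gives a multilinear map $\kappa_n:T^n\to\gr_nG$ whose image generates $\gr_nG$.

\begin{lem}\label{integral}
Let $G$ be a quotient of exponent dividing $p^m$ that extends, and let $\lambda:\gr_nG\to\bar K^\times$ be a character. Fix $n-r$ arguments of $\lambda\circ\kappa_n$ in $T$, and let the other $r$ vary in $T^0$. The resulting form on $\widehat J[p^m]$ is integral.
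\end{lem}

\begin{proof}
Let $\cG$ be a model under which the torsor extends, and let $\cG_i$ be the closure of $\gamma_iG$. The iterated commutator induces a multilinear morphism $(\cG/\cG_2)^n\to\cG_n/\cG_{n+1}$. Indeed, by flatness, the identities needed for this can be checked on the generic fiber.

The torsor under $\gr_1G$ extends under $\cG/\cG_2$, so Lemma \ref{abelian}(2) gives a morphism $\widehat J[p^m]\to\cG/\cG_2$. The fixed arguments are $\bar R$-points of $\cG/\cG_2$. The character $\lambda$ is an $\bar R$-point of the Cartier dual of $\cG_n/\cG_{n+1}$. Composing these maps proves the lemma.
\end{proof}

\subsection{Consequences for the structure group}

\begin{prop}\label{obstruction}
Let $G$ be a finite $p$-group quotient of $\Pi$ that extends, and put $I=I(G)$.
\begin{enumerate}
\item If more than $c$ of the elements $t_1,\dots,t_n\in T$ lie in $T^0$, then $\kappa_n(t_1,\dots,t_n)\in p\gr_nG$.
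\item If $G$ is purely wild, it has class at most $c$.
\item Suppose that $G$ is Galois-stable. Then inertia acts trivially on $G/I$, and each $\gr_nI$ has a finite flat model over $R$. If $I$ is generated by $d$ elements, it has class at most $ep^d$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda$ of order $p$, the form of Lemma \ref{integral} factors through the quotient $p^{m-1}:\widehat J[p^m]\to\widehat J[p]$. It is trivial for $r>c$ by Lemma \ref{vanish}. This proves (1).

If $G$ is purely wild, then $T^0\to\gr_1G$ is surjective by Lemma \ref{abelian}(1). So (1) gives $\gr_{c+1}G=p\gr_{c+1}G$, and (2) follows.

We prove (3). The group $G/I$ is a tame $p$-group, so it is a quotient of $\pi_1(\cC_{\bar R})=\pi_1(\cC_{\bar k})$. The point $Q$ splits $\pi_1(\cC)$ as $\pi_1(\cC_{\bar k})\rtimes\Gal_k$. Hence inertia acts trivially on $G/I$, and the pointed $K$-curve $C'=Y/I$ has a model that is finite \'etale over $\cC$. In particular $C'$ is semistable over $K$ itself. By Proposition \ref{reduction}, we may replace $(C,G)$ by $(C',I)$ and assume that $G$ is purely wild.

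Then $\gr_1G$ is the generic fiber of a quotient $\cB$ of $\widehat J[p^m]$, which is connected and defined over $R$. By Lemma \ref{integral}, the map $\lambda\mapsto\lambda\circ\kappa_n$ embeds $\Hom(\gr_nG,\bar K^\times)$ equivariantly in the $\bar R$-points of the affine $R$-group scheme $\Res_{\cB^n/R}\Gm$. The schematic closure of a finite subgroup consisting of integral points is finite flat. Its Cartier dual is a model of $\gr_nG$.

Finally, if $\lambda$ has order $p$, then $\lambda\circ\kappa_n$ factors through a quotient of $\cB$ of order at most $p^d$. By Lemma \ref{vanish} it is trivial for $n>ep^d$, so $\gr_nG=0$ for such $n$.
\end{proof}

\section{Models of nilpotent Lie groups and of their torsors}\label{s3}

We call a representation of $\Gal_K$ \emph{Barsotti--Tate} if it is crystalline with weights in $\{0,1\}$. Every stable lattice $L$ in such a representation is the Tate module of a $p$-divisible group $\cH_L$ over $R$, by the theorem of Breuil and Kisin \cite[Corollary 2.2.6]{Kis}. This group depends functorially on $L$ \cite[Theorem 4]{Tat}.

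\subsection{Group laws on truncated $p$-divisible groups}

\begin{lem}\label{bilinear}
Let $\cH_1,\cH_2,\cH_3$ be $p$-divisible groups over $R$, with Tate modules $L_1,L_2,L_3$. Let $b:L_1\otimes L_2\to L_3$ be an equivariant map. For every $n$, the reduction of $b$ modulo $p^n$ extends to a morphism $\cH_1[p^n]\times\cH_2[p^n]\to\cH_3[p^n]$.
\end{lem}

\begin{proof}
Let $\mathcal M_i$ be the prismatic Dieudonn\'e crystal of $\cH_i$. The Dieudonn\'e functor is fully faithful over every quasi-syntomic ring \cite[Theorem 4.74]{ALB}, and it sends $\Q_p/\Z_p$ to the structure sheaf $\cO^{\rm pris}$. For every quasi-syntomic $R$-algebra $S$, we thus have
\[
(T_p\cH_i)(S)=\Hom_\varphi(\mathcal M_i|_S,\cO^{\rm pris}).
\]
For $S=\cO_{\Cp}$, this identifies $L_i$ with the dual of the \'etale realization of $\mathcal M_i$.

The \'etale realization of prismatic $F$-crystals over $R$ is a fully faithful tensor functor \cite[Theorem 5.6]{BS}. So $b$ comes from a morphism $\mathcal M_3\to\mathcal M_1\otimes\mathcal M_2$. By the displayed formula, we get a bilinear map of quasi-syntomic sheaves $T_p\cH_1\times T_p\cH_2\to T_p\cH_3$. The sheaf $T_p\cH_i/p^n$ is $\cH_i[p^n]$, because $T_p\cH_i\to\cH_i[p^n]$ is a limit of finite syntomic covers. The schemes $\cH_i[p^n]$ are syntomic over $R$, and Yoneda's lemma concludes the proof.
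\end{proof}

Let $\fn$ be a finite-dimensional nilpotent Lie algebra over $\Q_p$ with a Barsotti--Tate action of $\Gal_K$ by automorphisms. We view $\fn$ as a group by the Campbell--Hausdorff formula.

\begin{defi}
A lattice $L\subset\fn$ is \emph{good} if it is Galois-stable and $[L,L]\subset p^2L$.
\end{defi}

Every compact subset of $\fn$ lies in a good lattice. Indeed, let $\Lambda$ be a stable lattice, and let $\Lambda^{(i)}$ be the span of the brackets of $i$ elements of $\Lambda$. Then
\begin{equation}\label{lattice}
\sum_{i\geq1}p^{-2(i-1)}\Lambda^{(i)}
\end{equation}
is good and contains $\Lambda$. It is preserved by every automorphism of $\fn$ that preserves $\Lambda$.

Let $L$ be good. The coefficients of degree $i$ of the Campbell--Hausdorff series have valuation at least $-(i-1)/(p-1)$ \cite[II, \S8]{Bou}. The group law is therefore a finite $\Z_p$-linear combination of iterates of the bilinear map $p^{-2}[\ ,\ ]:L\times L\to L$. So $L$ is a subgroup of $\fn$, and $L/p^nL$ is a quotient group of $L$.

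By Lemma \ref{bilinear}, the same formula defines a composition law on the scheme $\cH_L[p^n]$. The group axioms hold because they hold on the generic fiber. We denote by $\cN_{L,n}$ the resulting finite flat $R$-group scheme. It is a model of the group $L/p^nL$, and an inclusion $L\subset L'$ of good lattices induces homomorphisms $\cN_{L,n}\to\cN_{L',n}$.

\subsection{Extension over a polydisc}

Put $A=R[[t_1,\dots,t_d]]$ and $\Delta=\pi_1(\Spec(A\otimes_R\bar K),0)$. If $G$ is a finite group with an action of $\Gal_K$, pointed $G$-torsors over $A[1/p]$ correspond to equivariant homomorphisms $\Delta\to G$. All homomorphisms are continuous.

We start with the commutative case, which is a relative form of \cite[Theorem 3]{Tat}.

\begin{lem}\label{tate}
Let $\cH$ be a $p$-divisible group over $R$ with Tate module $L$, and let $\zeta:\Delta\to L$ be an equivariant homomorphism. For every $n$, the torsor defined by $\zeta$ modulo $p^n$ extends to an $\cH[p^n]$-torsor over $A$.
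\end{lem}

\begin{proof}
Put $U=1+(t)(A\otimes_R\bar R)$ and $\widehat U=1+(t)\cO_{\Cp}[[t]]$. The rings $R'[[t]]$ are factorial, so Kummer theory gives $\Hom(\Delta,\mu_{p^n})=U/U^{p^n}$. This group injects into $\widehat U/\widehat U^{p^n}$, because the $p^n$-th root with constant term $1$ of a series over $K'$ has coefficients in $K'$. The group $\widehat U$ is torsion-free and $p$-adically complete, as one sees from its $(t)$-adic filtration. Hence, with $L'=\Hom(L,\Z_p(1))$, the homomorphism $\zeta$ yields an equivariant $\Z_p$-linear map
\[
u:L'\longrightarrow\widehat U,
\]
and $u$ determines $\zeta$. We view $u$ as a pointed morphism from the open unit polydisc $D$ over $\Cp$ to $\Hom(L',\widehat{\mathbb G}_m^{\rm rig})$.

Elements of $L'$ are homomorphisms $\cH\to\mu_{p^\infty}$ over $\cO_{\Cp}$. They give a commutative square of rigid groups over $\Cp$:
\[
\begin{array}{ccc}
\cH^{\rm rig}&\longrightarrow&\Hom(L',\widehat{\mathbb G}_m^{\rm rig})\\
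\downarrow{\scriptstyle\log}&&\downarrow{\scriptstyle\log}\\
\Lie\cH\otimes\mathbb G_a&\hookrightarrow&\Hom(L',\mathbb G_a).
\end{array}
\]
The vertical maps are surjections of \'etale sheaves, and the top map identifies their kernels with $L\otimes\Q_p/\Z_p$. So the square is cartesian (see also \cite{Far}).

The Taylor coefficients of $\log u$ lie in $\Hom_{\Gal_K}(L',\Cp)$, which equals $\Lie\cH\otimes_RK$ by \cite[Theorem 3]{Tat}. Thus $u$ lifts uniquely to a pointed morphism $h:D\to\cH^{\rm rig}$. It lands in the identity component, which is an open unit polydisc. Its coordinates are therefore power series over $\cO_{\Cp}$ without constant term. They are Galois-invariant by uniqueness, so $h$ is an $A$-point of the formal group $\cH^0$.

The pull-backs along $h$ of the isogenies $[p^n]:\cH^0\to\cH^0$ are pointed torsors over $A$. They define a homomorphism $\zeta':\Delta\to T_p\cH^0\subset L$. For $\lambda\in L'$, the push-out of these torsors by $\lambda$ is the Kummer tower of $\lambda(h)=u(\lambda)$. Hence $\zeta'=\zeta$.
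\end{proof}

\begin{prop}\label{disc}
Let $\fn$ be as above, and let $\rho:\Delta\to\fn$ be an equivariant homomorphism. There is a good lattice $L_0\supset\rho(\Delta)$ with the following property. For every good lattice $L\supset L_0$ and every $n$, the torsor defined by $\Delta\to L/p^nL$ extends to an $\cN_{L,n}$-torsor over $A$.
\end{prop}

\begin{proof}
By functoriality it suffices to find one good lattice for which all these torsors extend. We use induction on $\dim\fn$. Let $\mathfrak z$ be the center of $\fn$, and let $\bar L\subset\fn/\mathfrak z$ be a good lattice that works for the projection $\bar\rho$ of $\rho$.

\emph{Choice of the lattice.} Choose a stable lattice $L_1\subset\fn$ with image $\bar L$, and put
\[
Z_1=L_1\cap\mathfrak z,\qquad Z=p^{-a}Z_1,\qquad L=L_1+Z.
\]
For $a$ large, $L$ is good and contains $\rho(\Delta)$.

The functor $L\mapsto\cH_L$ need not be exact when $e\geq p-1$, but a large $a$ remedies this. Let $\mathcal E_i$ be the closure of $p^{-i}Z_1/Z_1$ in $\cH_{L_1}$. For $a$ large, the groups $\mathcal E_{a+n}/\mathcal E_a$ form a $p$-divisible group, by the proof of \cite[Proposition 12]{Tat}. This is a closed subgroup of $\cH_{L_1}/\mathcal E_a=\cH_L$, with Tate module $Z$. So the sequence $0\to\cH_Z\to\cH_L\to\cH_{\bar L}\to0$ is exact. We obtain central extensions of finite flat group schemes
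\begin{gather}
1\to\cH_Z[p^n]\to\cN_{L,n}\to\cN_{\bar L,n}\to1,\label{ext1}\\
1\to\cH_Z[p]\to\cN_{L,n+1}\to\cN_{L,n}\times_{\cN_{\bar L,n}}\cN_{\bar L,n+1}\to1.\label{ext2}
\end{gather}

\emph{Lifting.} Let $\bar{\mathcal P}_n$ be the pointed torsors over $A$ extending $\bar\rho$. They are compatible by Lemma \ref{basic}(1). We construct compatible pointed $\cN_{L,n}$-torsors $\mathcal P_n$ that lift them.

Given $\mathcal P_n$, the pair $(\mathcal P_n,\bar{\mathcal P}_{n+1})$ is a torsor under the last group in \eqref{ext2}. The obstruction to lifting it lies in $H^2_{\rm fppf}(A,\cH_Z[p])$, and this group vanishes. Indeed, a commutative finite flat group $\mathcal Z$ embeds in $\Res_{\mathcal Z^D/R}\Gm$. Both this group and the quotient are smooth with connected fibers. They have no higher cohomology over $A$, since $A$ is henselian with finite residue field. So a lift exists, and we make it pointed by twisting it with an $\cH_Z[p]$-torsor over $R$.

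\emph{Correction.} The $\mathcal P_n$ define an equivariant homomorphism $\rho':\Delta\to L$ lifting $\bar\rho$. As $Z$ is central, $\rho=\zeta\cdot\rho'$ for an equivariant homomorphism $\zeta:\Delta\to Z$. By Lemma \ref{tate}, $\zeta$ modulo $p^n$ extends to an $\cH_Z[p^n]$-torsor. Twisting $\mathcal P_n$ by it, through \eqref{ext1}, gives the required extension.
\end{proof}

\section{The extension criteria}\label{s4}

\subsection{Towers of torsors}

We need two facts from $p$-adic Hodge theory.

\begin{lem}\label{dR}
The Lie algebra of a Galois-stable $p$-adic Lie quotient $\Gamma$ of $\Pi$ is potentially semistable.
\end{lem}

\begin{proof}
Let $\Sigma$ be the image of $\Gal_K$ in $\Aut\Gamma$. The group $\Gamma\rtimes\Sigma$ is a compact $p$-adic Lie group, so it has a faithful representation over $\Q_p$ \cite[Theorems 5.7 and 7.19]{DDMS}. The Zariski closure $\mathbf G$ of $\Gamma$ in this representation is a Galois-stable quotient of the pro-algebraic completion of $\Pi$. By a theorem of Petrov \cite{Pet}, every finite-dimensional Galois-stable space of functions on this completion is de Rham. The action on $\cO(\mathbf G)$ is locally finite, so $\Lie\mathbf G$ and its subrepresentation $\Lie\Gamma$ are de Rham. They are then potentially semistable \cite{Ber}.
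\end{proof}

\begin{lem}\label{slopes}
Let $V$ be a semistable representation with weights in $\{0,1\}$ and no non-zero quotient of weight $0$. Then $V$ is crystalline, and the slopes of $D_{\rm cris}(V^\vee)$ lie in $(0,1]$.
\end{lem}

\begin{proof}
The slopes of $D_{\rm st}(V^\vee)$ lie in $[0,1]$, and the monodromy operator lowers slopes by $1$. The part of slope $0$ is thus a subobject. It satisfies $0\leq t_H\leq t_N=0$, so it is weakly admissible and corresponds to a subrepresentation of $V^\vee$ of weight $0$. It is therefore zero, and so is the monodromy operator.
\end{proof}

\begin{thm}\label{tower}
Let $\Gamma$ be a Galois-stable pro-$p$ quotient of $\Pi$ which is a $p$-adic Lie group. If all finite quotients of $\Gamma$ extend, then the Hodge--Tate weights of $\Lie\Gamma$ lie in $\{0,1\}$. The converse holds if $\Gamma$ is uniform, or nilpotent and torsion-free.
\end{thm}

We put $\fg=\Lie\Gamma$ and enlarge $K$ so that $C$ has a semistable model, with smooth locus $\cU$.

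\begin{proof}[Proof of necessity]
Let $G$ run through the Galois-stable finite quotients of $\Gamma$, which are cofinal. The group $I=\varprojlim I(G)$ is a closed subgroup of $\Gamma$, so it is topologically finitely generated, and it maps onto each $I(G)$. By Proposition \ref{obstruction}(3), $I$ is nilpotent, inertia acts trivially on $\Gamma/I$, and every finite Galois-stable quotient of $\gr_nI$ has a finite flat model over $R$.

A $p$-divisible group over $K$ all of whose torsion levels have finite flat models extends to $R$ \cite[Proposition 2.3.1]{Ray}. So $\gr_nI\otimes\Q_p$ has weights in $\{0,1\}$. The representation $\fg$ is Hodge--Tate by Lemma \ref{dR}, and it is a successive extension of these representations and of an unramified one.
\end{proof}

\begin{proof}[Proof of sufficiency]
Enlarging $K$, choose points $y_1,\dots,y_r\in\cU(R)$, one through each geometric component of $\cU_k$. Let $A_i\simeq R[[t]]$ be the completed local ring at the reduction of $y_i$, and let $\Delta_i$ be the geometric fundamental group of $A_i[1/p]$. A path from $Q$ to $y_i$ gives a map $\rho_i:\Delta_i\to\Gamma$ and a section $s_i:\Gal_K\to\Gamma\rtimes\Gal_K$. The map $\rho_i$ is equivariant for the action of $\Gal_K$ on $\Gamma$ through $s_i$. Let $s_0$ be the section attached to $Q$. Applying Lemma \ref{dR} at each base point, we may assume that $\fg$ is semistable for each of $s_0,\dots,s_r$.

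\emph{Step 1: a nilpotent ideal.} Let $W\subset\fg\otimes\Cp$ be the part of weight $1$ for $s_0$. The bracket adds weights and the weight $2$ does not occur, so $W$ is an ideal. Under either hypothesis on $\Gamma$, the logarithm is injective on $\Gamma$ and $\mathrm{Ad}(\gamma)=\exp(\mathrm{ad}\log\gamma)$. Hence $W$ is stable under $\Gamma\rtimes\Gal_K$.

Let $\fn\subset\fg$ be the smallest $\Q_p$-subspace such that $W\subset\fn\otimes\Cp$. By minimality, $\fn$ is an ideal, it is stable under $\Gamma\rtimes\Gal_K$, and it has no non-zero quotient of weight $0$. By Lemma \ref{slopes}, it is Barsotti--Tate with slopes in $(0,1]$. For $m$ large, all slopes of $\fn^{\otimes m}$ exceed $1$, so the iterated bracket $\fn^{\otimes m}\to\fn$ vanishes. Thus $\fn$ is nilpotent.

Put $N=\{\gamma\in\Gamma:\log\gamma\in\fn\}$. This is a closed normal subgroup of $\Gamma$, which we also view as a subgroup of $\fn$. The quotient $\bar\Gamma=\Gamma/N$ is again uniform \cite[Proposition 4.31]{DDMS}, or nilpotent and torsion-free.

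\emph{Step 2: the tower under $\bar\Gamma$ is unramified.} The representation $\fg/\fn$ is semistable of weight $0$, hence unramified. So the action of $\Gal_K$ on $\bar\Gamma$ through $s_0$ factors through an unramified Lie quotient $\Sigma$. A faithful representation of $\bar\Gamma\rtimes\Sigma$ gives a $\Q_p$-local system on $C$ whose stalk at $Q$ is unramified.

We combine three known results, in a way that also appears in work of Cadoret and Tamagawa \cite{CT}.
\begin{itemize}
\item A local system that is de Rham at one closed point is de Rham at all closed points, with the same weights \cite[Theorem 1.3]{LZ}. So all stalks have weight $0$.
\item Inertia has finite image in a Hodge--Tate representation of weight $0$ \cite{Sen}. Here this image lies in the torsion-free group $\bar\Gamma$. So all stalks are unramified.
\item An \'etale cover of a dense open subset of a regular excellent scheme extends to an \'etale cover of the whole scheme if it does so on the normalization of every curve \cite[Proposition 4.1]{KS}. We apply this to the local rings of $\cU$. So the local system extends to each $\Spec A_i$.
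\end{itemize}
It follows that $\rho_i(\Delta_i)\subset N$, and that $s_i(\sigma)\in N s_0(\sigma)$ for every $\sigma$ in the inertia group.

\emph{Step 3: change of base point.} The lower central series of $\fn$ induces filtrations on $W$ and on $(\fn\otimes\Cp)/W$. The group $N$ acts trivially on their graded pieces. By Step 2, inertia acts on these pieces in the same way through $s_i$ as through $s_0$. As $\fn$ is Hodge--Tate for $s_i$, its weights for $s_i$ lie in $\{0,1\}$, and its part of weight $1$ is again $W$. By Lemma \ref{slopes}, $\fn$ is Barsotti--Tate for every $s_i$.

We can now apply Proposition \ref{disc} to each $\rho_i$. By \eqref{lattice}, there is a good lattice $L\supset N$ which is stable under $\Gamma\rtimes\Gal_K$ and contains the $r$ lattices given by that proposition. Let $\cH_i$ be the $p$-divisible group whose Tate module is $L$ with the action $s_i$.

The functor sending a $p$-divisible group over $\cO_{\Cp}$ to its Tate module with its Hodge--Tate filtration is fully faithful \cite[Theorem B]{SW}. All the $\cH_i$ give the same pair $(L,W)$, and $\Gamma$ acts on this pair. Consider the coordinate ring of $\cH_i[p^n]_{\bar R}$ as a ring of functions on the set $L/p^nL$. It is then independent of $i$ and stable under $\Gamma$.

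Consequently, for each $n$ and after enlarging $K$, there is a \emph{single} model $\cN_n$ of the group $L/p^nL$, on which $\Gamma$ acts, such that each $\rho_i$ modulo $p^nL$ extends to an $\cN_n$-torsor over $A_i$.

\emph{Step 4: the global torsor.} Let $\Gamma'$ be the quotient of $L\rtimes\Gamma$ by the normal subgroup $\{(x^{-1},x):x\in N\}$. It is a profinite group containing $\Gamma$ and $L$, in which the two copies of $N$ are identified. Let $G'$ be a finite quotient of $\Gamma'$. It is a quotient of $(L/p^nL)\rtimes H$ for some $n$ and some finite quotient $H$ of $\Gamma$. Let $\cG'$ be the corresponding quotient of $\cN_n\rtimes H$.

Consider the $G'$-torsor over $C$ defined, after enlarging $K$, by $\Pi\to\Gamma\to G'$. Its restriction to $A_i[1/p]$ is geometrically the push-out of $\rho_i$ modulo $p^nL$. After enlarging $K$ once more, it therefore extends over each $A_i$ under $\cG'$. By Lemma \ref{basic}(4) it extends over $\cU$. By Lemma \ref{basic}(3), the image of $\Gamma$ in $G'$ extends. These images are cofinal among the finite quotients of $\Gamma$.
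\end{proof}

With good reduction, neither base change nor log structures are needed for nilpotent towers, and the dimension plays no role.

\begin{cor}\label{good}
Let $\mathcal X$ be a smooth projective $R$-scheme with geometrically connected fibers and a section $Q$. Let $\Gamma$ be a Galois-stable, nilpotent, torsion-free pro-$p$ quotient of $\pi_1(\mathcal X_{\bar K},Q)$. The following are equivalent:
\begin{enumerate}
\item the weights of $\Lie\Gamma$ lie in $\{0,1\}$;
\item for every Galois-stable finite quotient of $\Gamma$, the associated pointed torsor over $\mathcal X_K$ extends to a pointed fppf torsor over $\mathcal X$ under a finite flat $R$-group scheme.
\end{enumerate}
\end{cor}

\begin{proof}
The unipotent fundamental group of $\mathcal X_{\bar K}$ is crystalline \cite{Ols}. Under (1), $\Lie\Gamma$ is thus Barsotti--Tate. Apply Proposition \ref{disc} to the completed local ring at the reduction of $Q$, with a good lattice $L\supset\Gamma$ that is large enough. By Lemma \ref{basic}(4), the $L/p^nL$-torsors extend over $\mathcal X$. Then Lemma \ref{basic}(3) gives (2).

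Conversely, choose a smooth complete intersection curve $C\subset\mathcal X_K$ through $Q$. Its geometric fundamental group maps onto that of $\mathcal X_K$, and it has a regular model mapping to $\mathcal X$. Theorem \ref{tower} gives (1).
\end{proof}

\subsection{Finite torsors}\label{single}

Let $\Pi_n$ be the maximal pro-$p$ quotient of $\Pi$ of class at most $n$, and let $\fp_n$ be its Lie algebra. It is a Hodge--Tate representation with weights in $[0,n]$. Let $\mathfrak a_n\subset\fp_n$ be the smallest $\Q_p$-subspace such that $\mathfrak a_n\otimes\Cp$ contains the part of weights at least $2$. That part is a Galois-stable ideal, so $\mathfrak a_n$ is one too. The group $\Theta_n$ of the introduction is the image of $\Pi$ in $\exp(\fp_n/\mathfrak a_n)$. For instance, $\Theta_1=T_pJ$.

\begin{thm}\label{finite}
For each $n\geq1$ there is a quotient $E_n$ of $\Pi$, extension of $\Theta_n$ by a finite $p$-group, whose finite quotients are exactly the $p$-group quotients of class at most $n$ that extend. A purely wild finite quotient of $\Pi$ extends if and only if it is a quotient of $E_c$.
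\end{thm}

\begin{proof}
Let $E_n$ be the inverse limit of the finite quotients of $\Pi_n$ that extend. These are closed under quotients and composita, so they are exactly the finite quotients of $E_n$. The group $E_n$ is Galois-stable. It is a finitely generated nilpotent pro-$p$ group, hence a $p$-adic Lie group whose torsion elements form a finite normal subgroup.

By the first half of Theorem \ref{tower}, $\Lie E_n$ has weights in $\{0,1\}$. So $E_n$ modulo torsion is a quotient of $\Theta_n$. By the second half, $\Theta_n$ is a quotient of $E_n$. Hence $\Theta_n$ is $E_n$ modulo torsion.

Finally, a purely wild quotient that extends is a $p$-group by Proposition \ref{reduction}(1), and it has class at most $c$ by Proposition \ref{obstruction}(2).
\end{proof}

Together with Proposition \ref{reduction}(2), this covers every finite group: $G$ extends if and only if $I(G)$ is a quotient of the group $E_c$ attached to the curve $Y/I(G)$.

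\begin{cor}\label{cases}
\begin{enumerate}
\item If $g\geq2$, some $p$-group quotient of $\Pi$ of class two does not extend.
\item Suppose that $\widehat J$ is of multiplicative type, as it is for ordinary curves and Mumford curves. Then a purely wild quotient extends if and only if it is an abelian $p$-group.
\end{enumerate}
\end{cor}

\begin{proof}
The weight $2$ occurs in $\gr_2\fp_2=(\wedge^2V_pJ)/\Q_p(1)$ with multiplicity $g(g-1)/2$, which gives (1). In (2) we have $\delta(\widehat J[p])=1/(p-1)$, so $c=1$ and $E_1=\Theta_1=T_pJ$.
\end{proof}

\begin{rema}
The abstract of the preprint \cite{Ant2} states that connected pointed torsors under groups of order $p^n$ extend over a smooth relative curve after a base change and a blow-up. Corollary \ref{cases}(1) shows that this cannot hold for proper models and finite flat group schemes over the base ring.
\end{rema}

\subsection{Torsors over arithmetic surfaces}

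In this subsection, $C$ and $Q$ are defined over a number field $F$, and $\Pi=\pi_1(C_{\bar F},Q)$. At each finite place $w$ of $\bar F$, we have the notions of extension and of tameness, and a wild subgroup $I_w(G)$. A log torsor under a finite flat group scheme, over a regular model of $C$ over the ring of integers of a number field, extends at every finite place.

Suppose that $G$ extends at every finite place, and let $I$ be generated by the $I_w(G)$. Then $G/I$ is everywhere tame. By Proposition \ref{reduction}(2), the torsor $Y\to Y/I$ satisfies the hypotheses of the next theorem.

\begin{thm}\label{global}
There is an integer $b$, depending only on $C$, such that every finite quotient $G$ of $\Pi$ which extends at all finite places, and has no non-trivial everywhere tame quotient, is nilpotent and satisfies $|\gamma_3G|\leq b$. For all but finitely many $p$, every $p$-group quotient which extends at all places above $p$ has class at most two.
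\end{thm}

\begin{proof}
We enlarge $F$ so that $C$ has semistable reduction everywhere.

\emph{Step 1: a bound on the class for each $p$.} The group $G$ is generated by the $I_w(G)$, which are normal subgroups of prime power order. So $G$ is nilpotent. Its Sylow $p$-subgroup $G_p$ is a quotient of $G$, and it is generated by its wild subgroups at the places above $p$.

By Lemma \ref{abelian}(1), the Frattini quotient of $G_p$ is spanned by the images of the submodules $T^0_w\subset T_pJ$ for $w\mid p$. So $G_p$ has a system of at most $2g$ generators, each of which comes from some $T_w^0$ in the abelianization. Let $c_p$ be the largest of the integers \eqref{defc} at the places of $F$ above $p$. In a commutator of length greater than $2gc_p$ in these generators, one generator occurs more than $c_p$ times. By Proposition \ref{obstruction}(1), $G_p$ has class at most $2gc_p$.

Let $\Gamma_p$ be the inverse limit of the $p$-group quotients of class at most $2gc_p$ that extend at all places above $p$. It is stable under $\Gal_F$. It remains to show that $\gamma_3\Gamma_p$ is finite for every $p$, and to prove the last assertion of the theorem. We may then take $b=\prod_p|\gamma_3\Gamma_p|$. For both points we use the determinant argument of Faltings \cite{Fal}.

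\emph{Step 2: $\gamma_3\Gamma_p$ is finite.} Put $M=\gr_3\Lie\Gamma_p$ and $m=\dim M$. The representation $M$ is a quotient of $(V_pJ)^{\otimes3}$. The character $\psi=\det M$ is unramified outside $p$, because inertia acts unipotently there. Let $\chi$ be the cyclotomic character. By Theorem \ref{tower}, on the inertia group at a place $\mathfrak q\mid p$, the character $\psi$ equals $\chi^{d_{\mathfrak q}}$ up to a character of finite order, with $0\leq d_{\mathfrak q}\leq m$.

Let $\ell\neq p$ be a prime unramified in $F$, above which $C$ has good reduction. The reciprocity law, applied to $\ell\in F^\times$, gives the following equality up to a root of unity:
\begin{equation}\label{recip}
\prod_{\mathfrak l\mid\ell}\psi(\mathrm{Frob}_{\mathfrak l})=\ell^{\,d},\qquad
d=\sum_{\mathfrak q\mid p}[F_{\mathfrak q}:\Q_p]\,d_{\mathfrak q}\leq m[F:\Q].
\end{equation}
By Weil's theorem, the left side is an algebraic integer whose complex absolute values equal $\ell^{3m[F:\Q]/2}$. Hence $m=0$. As $\Gamma_p$ is nilpotent, $\gamma_3\Gamma_p$ is finite.

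\emph{Step 3: large primes.} Fix $\ell$, and let $p\neq\ell$ be odd and unramified in $F$. Let $G$ be any $p$-group quotient that extends at all places above $p$. Replacing it by the compositum of its conjugates, we may assume that it is stable under $\Gal_F$. Suppose that $M=\gr_3G/p\gr_3G$ has dimension $m>0$. It is a quotient of $J[p]^{\otimes3}$, so $m\leq(2g)^3$.

Let $\mathfrak q\mid p$. By Proposition \ref{obstruction}(3), $M$ has a filtration stable under $\Gal_{F_{\mathfrak q}}$ whose graded pieces have finite flat models. By Raynaud's theorem on tame inertia \cite[Corollaire 3.4.4]{Ray}, the character $\det M$ equals $\chi^{d_{\mathfrak q}}$ modulo $p$ on inertia, with $0\leq d_{\mathfrak q}\leq m$.

So \eqref{recip} holds modulo a prime above $p$. Its left side is now the reduction of a product $\alpha$ of Frobenius eigenvalues of $J$, with $3m$ factors for each $\mathfrak l\mid\ell$. We have $\alpha\neq\ell^d$, by comparing absolute values as in Step 2. The algebraic integers $\alpha-\ell^d$ range over a finite set independent of $p$, and $p$ divides the norm of one of them. This leaves finitely many $p$.
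\end{proof}

\begin{rema}
Class two cannot be lowered to class one in the last assertion. Suppose that the N\'eron--Severi group of $J$ has rank at least $2$. A non-zero class of degree $0$ on $C$ gives a surjection $\gr_2\fp_2\to\Q_p(1)$. We obtain, for every $p$, a non-commutative tower with weights in $\{0,1\}$ at all places above $p$, and its layers extend by Theorem \ref{tower}. These are the towers of Mumford's theta groups.
\end{rema}

\section{An example of class three over a hyperelliptic curve}\label{s5}

Take $p=11$ and $K=\Q_{11}(\zeta_7)$, the unramified cubic extension of $\Q_{11}$. Let $C$ be the curve of genus $3$ given by
\[
y^2=x^7+1,
\]
and let $Q$ be its point at infinity. It has a smooth model $\cC$ over $R$. We compute $\Theta_n$ for $n\geq3$.

\subsection{The Tate module}

The automorphism $x\mapsto\zeta_7x$ acts on the forms $dx/y$, $x\,dx/y$, $x^2dx/y$ with exponents $1,2,3$. The orbits of multiplication by $11$ on $(\Z/7\Z)^\times$ are $\{1,2,4\}$ and $\{3,5,6\}$, and $-1$ exchanges them. Hence $\cJ[p^\infty]=\cH\times\cH^D$, where $\cH$ is a Lubin--Tate group of dimension $1$ and height $3$. In particular $\cC_k$ has $p$-rank $0$, so every $p$-group quotient of $\Pi$ is purely wild.

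Let $\chi_1,\chi_2,\chi_3$ be the characters of inertia on $V_p\cH\otimes\bar\Q_p$. Their product is the cyclotomic character. We say that $\chi_1^{a_1}\chi_2^{a_2}\chi_3^{a_3}$ has \emph{type} $(a_1,a_2,a_3)$. The Hodge--Tate weights of the irreducible $\Q_p$-representation containing this character are the $a_i$.

The space $V_pJ\otimes\bar\Q_p$ has a symplectic basis of eigenvectors $e_1,e_2,e_3,f_1,f_2,f_3$. The type of $e_i$ is the $i$-th basis vector $\epsilon_i$, and the type of $f_i$ is $(1,1,1)-\epsilon_i$.

\subsection{The torsors that extend}

Over $\bar\Q_p$, the graded Lie algebra of $\Pi$ is generated by the $e_i$ and $f_i$, with the single relation $\sum_i[e_i,f_i]=0$ \cite{Lab}. Only types in $\{0,1\}^3$ can survive in $\Lie\Theta_n$. They are the following.
\begin{itemize}
\item In degree $1$, all six generators.
\item In degree $2$, the three brackets $[e_i,e_j]$ with $i<j$ and the three brackets $[e_i,f_i]$, subject to one relation. They span a space of dimension $5$.
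\item In degree $3$, the brackets involving each of $e_1,e_2,e_3$ once. They span a space of dimension $2$.
\item In degree at least $4$, none.
\end{itemize}
So $\Theta_n=\Theta_3$ for $n\geq3$, and this group has dimension at most $13$.

To see that the bound is attained, we use the hyperelliptic involution. It fixes $Q$, commutes with $\Gal_K$, and acts on $\gr_i\fp_3$ by $(-1)^i$. It therefore splits $\gamma_2\fp_3$ equivariantly as $\gr_2\fp_3\oplus\gr_3\fp_3$. Let $\mathfrak a\subset\gamma_2\fp_3$ be the sum of the eigenspaces whose type has an entry at least $2$. It is defined over $\Q_p$, and it is an ideal because all types are non-negative. The quotient $\fp_3/\mathfrak a$ has dimension $13$ and weights in $\{0,1\}$.

\medskip
\noindent\textbf{Conclusion.} The group $\Theta_3$ has dimension $13$ and class three, with graded pieces of ranks $6$, $5$ and $2$. By Corollary \ref{good}, each of its Galois-stable finite quotients extends to a pointed fppf torsor over $\cC$ under a finite flat $R$-group scheme. By Theorem \ref{finite}, every $p$-group quotient of $\Pi$ that extends, over any model and after any base change, becomes a quotient of $\Theta_3$ after dividing by a normal subgroup of bounded order. The bound of class two in Theorem \ref{global} is thus a global phenomenon, which fails at a single place.

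\end{document}
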